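\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\def\F{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title{Sharper bounds for $L$-systems on the large Witt design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05D05, 05B05, 05B35}
\keywords{Witt design, Steiner system, copy lemma, hexacode, Dilworth truncation}

\begin{document}

\begin{abstract}
For $L=\{0,1,2,3,4,8\}$, let $m(n,24,L)$ be the largest number of $24$-subsets of an
$n$-set with all pairwise intersection sizes in $L$. Shimizu and Tokushige placed its
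exponent between $316/63=5.015\ldots$ and $169/29=5.827\ldots$. We improve both ends by
showing that, for large $n$,
\[
cn^{41/8}\leq m(n,24,L)\leq Cn^{547/94},
\]
where $41/8=5.125$ and $547/94=5.819\ldots$. We also improve both bounds for $S(4,7,23)$,
and their lower bound for every Steiner system. The upper bound comes from two successive
applications of the copy lemma inside the design. The lower bound comes from gluing
Reed--Muller codes along codes built from the hexacode.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns set systems whose intersection sizes are prescribed by a Steiner
system, above all by the large Witt design. We bound their size from above by an entropy
argument, and from below by constructing subspace arrangements.

Let $[n]:=\{1,\ldots,n\}$ and $L\subset\{0,1,\ldots,k-1\}$. A family of $k$-subsets of $[n]$
is an $L$-system if the size of the intersection of any two of its members lies in $L$.
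The largest size of such a family is denoted by $m(n,k,L)$. Its study goes back to Deza,
Erd\H{o}s, and Frankl \cite{DEF}, whose bound gives $m(n,k,L)=O(n^{|L|})$. Kupavskii and
Terekhov \cite{KT} proved the existence of the limit
\[
\gamma(k,L):=\lim_{n\to\infty}\frac{\log m(n,k,L)}{\log n}.
\]

Let $k>b>t\geq2$. A design of the Steiner system $S=S(t,b,k)$ is a family $\BB$ of
$b$-subsets of a $k$-set $\Omega$, called blocks, such that each $t$-set $T\subset\Omega$
lies in a unique block $B(T)$. Put $L(S):=\{0,1,\ldots,t-1,b\}$. R\"odl and Tengan \cite{RT}
showed that $\gamma(k,L(S))>t$, and Tokushige \cite{T} showed that the largest possible
value $t+1$ is attained for the small Witt design $S(5,6,12)$. Recently Shimizu and
Tokushige \cite{ST} proved that
\begin{equation}\label{eq:ST}
t+\frac{t-1}{\lambda_1-1}\leq\gamma(k,L(S))\leq t+1-\frac5{29}.
\end{equation}
Here $\lambda_1=\binom{k-1}{t-1}/\binom{b-1}{t-1}$ is the number of blocks through a point.
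Their lower bound holds for every $S$, and their upper bound for $S(5,8,24)$, $S(4,7,23)$,
$S(3,6,22)$, and $S(3,4,14)$. As far as we know, these are the best previous bounds for the
four systems. Our first theorem replaces $5/29=0.172\ldots$ by $17/94=0.180\ldots$ for the
two largest ones.

\begin{theorem}\label{thm1}
There is a constant $C$ such that, for all $n\geq24$,
\[
m(n,24,\{0,1,2,3,4,8\})\leq Cn^{6-17/94},\qquad
m(n,23,\{0,1,2,3,7\})\leq Cn^{5-17/94}.
\]
\end{theorem}

The upper bound in \eqref{eq:ST} is obtained by evaluating a four-variable inequality of
Csirmaz \cite{Cs} on four subsets of $\Omega$. The recent four-variable bound of Chang
\cite{Ch} gives a smaller saving when substituted there. We keep the reduction to codes
from \cite{ST}, but then apply the copy lemma \cite{ZY,DFZ} directly to a configuration of
$29$ blocks of $S(4,7,23)$. The first copy is the one behind the Zhang--Yeung inequality,
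used as an approximate common information in the manner of \cite{MMRV}. The second copy
shows that this first step cannot be nearly tight. Working with auxiliary variables on a
whole structure, in place of a fixed inequality, is an idea from secret sharing
\cite{FKMP,GR}.

\medskip
The gain is larger on the other side. For the large Witt design, the excess of the lower
bound over $5$ rises from $1/63$ to more than $1/8$.

\begin{theorem}\label{thm2}
For each row below, there is $c>0$ such that $m(n,k,L)\geq cn^\beta$ for all large $n$.
\[
\begin{array}{ccll}
\toprule
k&L&\beta&\text{bound in \eqref{eq:ST}}\\
\midrule
24&\{0,1,2,3,4,8\}&5+5736/45647=5.1256\ldots&5.0158\ldots\\
23&\{0,1,2,3,7\}&4+1434/9785=4.1465\ldots&4.0394\ldots\\
22&\{0,1,2,6\}&3+4/13=3.3076\ldots&3.1\\
14&\{0,1,2,4\}&3+6/49=3.1224\ldots&3.08\\
\bottomrule
\end{array}
\]
\end{theorem}

The last row is a case of the following result, which strictly improves the lower bound in
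\eqref{eq:ST} for every Steiner system.

\begin{theorem}\label{thm3}
Suppose that $S=S(t,b,k)$ exists, and let
\[
\sigma:=\frac{(k+t-1)(b-t+1)}{(k-t+1)\,b}\,\lambda_1.
\]
Then $\sigma<\lambda_1$, and there is $c>0$ such that
$m(n,k,L(S))\geq cn^{t+(t-1)/(\sigma-1)}$ for all large $n$.
\end{theorem}

As in \cite{ST}, our families consist of cosets of subspaces $U_i$, $i\in\Omega$. There
the vectors attached to the blocks are generic, and intersections are computed by a formula
of Brakensiek, Gopi, and Makam \cite{BGM}. We start instead from block vectors with many
linear dependencies, and project them generically, using a theorem of Lov\'asz \cite{Lo}.
The main work is to find such dependencies for the large Witt design.

No computer calculation is used. We do not determine $\gamma(k,L)$ in any of the four
cases, and we do not improve the upper bound in \eqref{eq:ST} for $k=22$ or $k=14$.

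\section{Upper bounds}
All random variables in this section take finitely many values, and $H$ denotes entropy.

\subsection{Codes and profiles}
Let $\BB$ be a design of $S(t,b,k)$ on $\Omega$. Following \cite{ST}, we call
$\CC\subset[q]^\Omega$ a $\BB$-agreement code if, for any two distinct words, the set of
coordinates where they agree is a block or has fewer than $t$ elements. We need the
following consequence of F\"uredi's structure theorem \cite{Fu}.

\begin{lemma}[{\cite[Lemma~9]{ST}}]\label{lem:reduction}
Let $\beta\geq t$. If $|\CC|\leq q^\beta$ for all designs $\BB$ of $S=S(t,b,k)$, all
$q\geq2$, and all $\BB$-agreement codes $\CC\subset[q]^\Omega$, then
$m(n,k,L(S))\leq Cn^\beta$ for $n\geq k$, where $C$ does not depend on $n$.
\end{lemma}

For the rest of this section, $\BB$ is the design of $S(4,7,23)$, and its blocks are called
heptads. Let $X=(X_i)_{i\in\Omega}$ be a random word whose support is a $\BB$-agreement
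code, let $E$ be a random variable jointly distributed with $X$, and let $\kappa>0$. Write
$X_J:=(X_i)_{i\in J}$. A function of the form
\[
\varphi(J)=\kappa\,H(X\mid X_J,E)\qquad(J\subset\Omega)
\]
is called a \emph{profile}. We abbreviate $\varphi(\{y\})$ to $\varphi(y)$.

\begin{lemma}\label{lem:profile}
Let $\varphi$ be a profile.
\begin{itemize}
\item[(i)] If $J$ lies in no heptad, then $\varphi(J)=0$. If $|J|\geq4$ and
$J\subset B\in\BB$, then $\varphi(J)=\varphi(B)$.
\item[(ii)] $\varphi(I)+\varphi(J)\leq\varphi(I\cup J)+\varphi(I\cap J)$ for all $I,J$.
\item[(iii)] If $G$ is a group of automorphisms of $\BB$, then the average
$J\mapsto|G|^{-1}\sum_{\tau\in G}\varphi(\tau J)$ is a profile.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $X_J$ determines $X$ in the first case and $X_B$ in the second. Part (ii) is the
submodularity of $J\mapsto H(X_J\mid E)$. For (iii), take independent copies
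$(X^\tau,E^\tau)$ of $(X,E)$, and use $\tilde X_i:=(X^\tau_{\tau(i)})_{\tau\in G}$ and
$\tilde E:=(E^\tau)_{\tau\in G}$. The support of $\tilde X$ is an agreement code, because
two distinct heptads share at most three points.
\end{proof}

Here is the form in which we use the copy lemma.

\begin{lemma}\label{lem:copy}
Let $\varphi$ be a profile, let $Y$ be a heptad, and let $Z\subset\Omega$ with
$Z\not\subset Y$. Then there is a profile $\varphi'$ such that
\begin{align}
\varphi'(J)&=\varphi(Y)+\varphi(J\cup Z)&&\text{for }J\subset Y,\label{eq:C1}\\
\varphi'(J)&\geq\varphi(J)-\varphi(I)+\varphi'(I)&&\text{for }I\subset J\subset\Omega.
\label{eq:C2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\kappa=1$. Given $(X_Y,E)$, sample $W$ from the conditional distribution of
$X_Z$, independently of $X$. Put $\varphi'(J):=H(X\mid X_J,E,W)$. The triples $(X_Y,E,W)$
and $(X_Y,E,X_Z)$ have the same distribution. So, for $J\subset Y$,
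\begin{align*}
\varphi'(J)&=H(X\mid X_Y,E,W)+H(X_Y\mid X_J,E,W)\\
&=\varphi(Y)+H(X_Y\mid X_J,E,X_Z)=\varphi(Y)+\varphi(J\cup Z)-\varphi(Y\cup Z),
\end{align*}
and $\varphi(Y\cup Z)=0$. Next,
$\varphi(J)-\varphi'(J)=H(W\mid X_J,E)-H(W\mid X,E)$ does not increase when $J$ grows. This
is \eqref{eq:C2}.
\end{proof}

\subsection{A configuration of heptads}\label{sec:config}
We use the following standard facts; see \cite[Chapters 10 and 11]{CS}. The designs of
$S(5,8,24)$ and $S(4,7,23)$ are unique up to isomorphism, and the second is derived from
the first at a point $\infty$. Their automorphism groups $M_{24}$ and $M_{23}$ are $5$- and
$4$-transitive. The blocks of $S(5,8,24)$, called octads, span the binary Golay code, which
has minimum weight $8$. The $16$ points outside an octad form an affine space over $\F_2$
whose $30$ hyperplanes are the octads among these points. The translations of this space
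extend to automorphisms fixing the octad pointwise. The stabilizer of a heptad in $M_{23}$
is an extension of this translation group by $A_7$.

Fix a heptad $P$, and an element $\rho\in M_{23}$ of order $7$ that permutes $P$
cyclically. As $7\nmid15$, some nontrivial translation $v$ commutes with $\rho$. Let $G$ be
the group generated by $\rho$ and the translations. The orbits of $v$ outside $P$ are eight
pairs $C_c$, indexed by $c\in\Gamma:=\F_2^4/\langle v\rangle\cong\F_2^3$.

Let $0\neq\alpha\in\Gamma$. The set $C_c\cup C_{c+\alpha}$ is an affine plane. The five
octads through it partition the other $20$ points, and three of them are hyperplanes. Hence
the heptad through it has the form
\[
Q(\alpha,c):=A_\alpha\cup C_c\cup C_{c+\alpha},\qquad A_\alpha\subset P,\ |A_\alpha|=3.
\]
Applying translations, we see that $A_\alpha$ does not depend on $c$. Note that
$Q(\alpha,c)=Q(\alpha,c+\alpha)$.

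Let $\alpha\neq\alpha'$ be nonzero. The sum of the four octads corresponding to $P$,
$Q(\alpha,0)$, $Q(\alpha',\alpha)$, and $Q(\alpha+\alpha',0)$ is a codeword contained in
$P$, so it is empty. Thus $A_\alpha\triangle A_{\alpha'}=P\setminus A_{\alpha+\alpha'}$. It
follows that each $y\in P$ defines a linear form on $\Gamma$, with $y(\alpha)=0$ if and only
if $y\in A_\alpha$. It also follows that any two of the seven triples $A_\alpha$ meet in
exactly one point. No point lies in all seven, as $|P|=7$. So every nonzero form occurs,
and we may identify $P$ with the set of nonzero linear forms on $\Gamma$.

Put $R(y,c):=\{y\}\cup C_c$ for $y\in P$. The group $G$ is transitive on the $28$ heptads
$Q(\alpha,c)$ and on the $56$ triples $R(y,c)$.

\begin{lemma}\label{lem:config}
Let $\varphi$ be a profile, and let $y\in P$.
\begin{itemize}
\item[(i)] If $\alpha,\alpha'$ are distinct nonzero elements of $\ker y$, then
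$\varphi(R(y,c))\geq\varphi(Q(\alpha,c))+\varphi(Q(\alpha',c))$.
\item[(ii)] If $y(c)\neq y(c')$, then $\varphi(y)\geq\varphi(R(y,c))+\varphi(R(y,c'))$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case the set on the left is the intersection of the two sets on the right. By
Lemma~\ref{lem:profile}, it suffices to check that their union lies in no heptad. This is
clear in (i). In (ii), the only heptad containing $C_c\cup C_{c'}$ is $Q(c+c',c)$, and it
misses $y$.
\end{proof}

\subsection{An inequality for invariant profiles}
\begin{proposition}\label{prop:ineq}
Let $f$ be a profile. Suppose that, for all $\alpha$, $c$, and distinct $y,y'\in P$,
\[
f(Q(\alpha,c))=p,\qquad f(R(y,c))=s,\qquad f(y)=\nu,\qquad f(\{y,y'\})=\mu.
\]
Then $64p\leq13\nu+4\mu$.
\end{proposition}

\begin{proof}
Let $e_1,e_2,e_3$ be a basis of $\Gamma$, and let $y_1,y_2,y_3\in P$ be the dual basis.
Apply Lemma~\ref{lem:copy} to $f$ with $Y=Q(e_1,0)$ and $Z=\{y_1\}$, and call the new
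profile $g$. For $y\in A_{e_1}$ and $c\in\{0,e_1\}$, the $4$-set $R(y,c)\cup\{y_1\}$ lies in
one of the heptads $Q(\alpha,c)$. Therefore \eqref{eq:C1} gives
\begin{equation}\label{eq:g}
g(\emptyset)=p+\nu,\qquad g(y)=p+\mu,\qquad g(R(y,c))=2p
\qquad(y\in A_{e_1},\ c\in\{0,e_1\}).
\end{equation}

Call a heptad \emph{near} if it equals $Q(\alpha,c)$ with $\alpha\neq e_1$ and
$c\in\{0,e_1\}$. Such a heptad $N$ contains $R(y,c)$, where $y$ is the common point of
$A_\alpha$ and $A_{e_1}$. By \eqref{eq:C2} and \eqref{eq:g},
\[
g(N)\geq r:=3p-s.
\]

Let $y\in P\setminus A_{e_1}$. All three heptads $Q(\alpha,c)$ through $R(y,0)$ are near,
and the same holds for $R(y,e_1)$. As $y(e_1)\neq0$, the two parts of
Lemma~\ref{lem:config} give $g(y)\geq4r$. This applies to both points of
$I:=\{y_1,y_1+y_3\}$. By Lemma~\ref{lem:profile}(ii), we get $g(I)\geq8r-p-\nu$. Since
$I\subset A_{e_2}$, \eqref{eq:C2} yields
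\begin{equation}\label{eq:far}
g(Q(e_2,e_3))\geq p-\mu+g(I)\geq8r-\mu-\nu.
\end{equation}

The triple $R(y_2,e_3)$ lies in the near heptads $Q(e_3,e_3)=Q(e_3,0)$ and
$Q(e_1+e_3,e_3)=Q(e_1+e_3,e_1)$, so $g(R(y_2,e_3))\geq2r$. It also lies in $Q(e_1,e_3)$, so
\eqref{eq:C2} yields
\begin{equation}\label{eq:mid}
g(Q(e_1,e_3))\geq p-s+2r.
\end{equation}

Finally, \eqref{eq:g} and Lemma~\ref{lem:config} give
\[
p+\mu=g(y_3)\geq g(R(y_3,0))+g(R(y_3,e_3))\geq2p+g(Q(e_1,e_3))+g(Q(e_2,e_3)).
\]
Inserting \eqref{eq:far} and \eqref{eq:mid}, we obtain
\[
\nu+2\mu\geq2p-s+10r=32p-11s.
\]
Lemma~\ref{lem:config}(ii), applied to $f$, says that $2s\leq\nu$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Let $\CC\subset[q]^\Omega$ be a nonempty $\BB$-agreement code, and let $X$ be uniform on
$\CC$. Let $u$ be the average over $M_{23}$ of the profile $H(X\mid X_J)/\log q$. By
$4$-transitivity, $u$ takes a single value $a$ on $4$-sets, hence on heptads, and a single
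value $a'$ on $3$-sets. Adding a point to $J$ lowers $u(J)$ by at most $1$. Therefore
\begin{equation}\label{eq:aa}
a'\leq a+1,\qquad\log_q|\CC|=u(\emptyset)\leq a+4.
\end{equation}

Apply Lemma~\ref{lem:copy} to $u$ with $Y=P$ and $Z=C_0$, obtaining a profile $f_0$. By
\eqref{eq:C1}, for distinct $y,y'\in P$ and every $\alpha\neq0$,
\[
f_0(y)=a+a',\qquad f_0(\{y,y'\})=f_0(A_\alpha)=2a.
\]
By \eqref{eq:C2} for $A_\alpha\subset Q(\alpha,c)$, we have $f_0(Q(\alpha,c))\geq3a-a'$. The
average of $f_0$ over $G$ thus satisfies the hypotheses of Proposition~\ref{prop:ineq},
with $\nu=a+a'$, $\mu=2a$, and $p\geq3a-a'$. Hence
\[
64(3a-a')\leq13(a+a')+8a,\qquad\text{that is,}\qquad171a\leq77a'.
\]
With \eqref{eq:aa}, this gives $a\leq77/94$ and $|\CC|\leq q^{5-17/94}$.

Now let $\CC$ be an agreement code for $S(5,8,24)$. At least $|\CC|/q$ words have the same
symbol at $\infty$. After this coordinate is deleted, they form an agreement code for
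$S(4,7,23)$. So $|\CC|\leq q^{6-17/94}$. Both statements of the theorem now follow from
Lemma~\ref{lem:reduction}.\qed

\section{Lower bounds}
Let $\F$ be the algebraic closure of $\F_2$. All vector spaces are finite-dimensional over
$\F$. A property holds generically if it holds on a nonempty Zariski open set of
parameters. Finitely many such properties can be satisfied simultaneously.

\subsection{Arrangements and generic projection}
Let $\BB$ be a design of $S=S(t,b,k)$ on $\Omega$, and let $(U_i)_{i\in\Omega}$ be subspaces
of a space $V$. Put $U_J:=\bigcap_{i\in J}U_i$, and call $\zeta(v):=\{i:v\in U_i\}$ the zero
set of $v\in V$. We call $(U_i)$ a \emph{$\BB$-arrangement} if the zero set of every nonzero
vector is a block or has fewer than $t$ elements. Equivalently,
\begin{equation}\label{eq:arr}
U_T=U_{B(T)}\quad(|T|=t),\qquad U_B\cap U_j=0\quad(B\in\BB,\ j\notin B).
\end{equation}
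A direct sum of $\BB$-arrangements is a $\BB$-arrangement. An arrangement is \emph{regular}
if $\dim U_J$ depends only on $|J|$ for $1\leq|J|\leq t$.

\begin{theorem}[Lov\'asz \cite{Lo}; see also {\cite[Theorem~3.2]{Ta}}]\label{thm:Lovasz}
Let $W_1,\ldots,W_t$ be nonzero subspaces of a vector space, and let $K$ be a generic
hyperplane. Then
\[
\dim\sum_{i=1}^t(W_i\cap K)=\min_\PP\sum_{J\in\PP}\Bigl(\dim\sum_{i\in J}W_i-1\Bigr),
\]
where $\PP$ ranges over the partitions of $[t]$ into nonempty sets.
\end{theorem}

If all $\dim W_i\geq r$, we can apply this $r$ times. The result is the same formula with
$r$ in place of $1$, for the intersection of $r$ successively chosen generic hyperplanes.
Passing to annihilators gives the form we need. Suppose that $\dim U_i\leq D\leq\dim V$ for
all $i$. Let $\bar V$ be the quotient of $V$ by $\dim V-D$ successively chosen generic
vectors, and let $\bar U_i$ be the image of $U_i$. Then
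\begin{equation}\label{eq:dilworth}
\dim\bigcap_{i\in T}\bar U_i=D-\min_\PP\sum_{J\in\PP}(D-\dim U_J),
\end{equation}
where $\PP$ ranges over the partitions of $T$. For coordinate subspaces $U_i$, this is the
formula of \cite{BGM} used in \cite{ST}.

\begin{proposition}\label{prop:project}
Suppose that there is a regular $\BB$-arrangement with $\dim U_i=u$ for $i\in\Omega$ and
$\dim U_B=a>0$ for $B\in\BB$. Then there is $c>0$ such that, for all large $n$,
\[
m(n,k,L(S))\geq cn^{\,t+(t-1)a/(u-a)}.
\]
If $\BB$ has a $t$-transitive automorphism group, the same holds for any $\BB$-arrangement,
with $u$ and $a$ the averages of $\dim U_i$ and $\dim U_B$.
\end{proposition}

\begin{proof}
The second statement follows from the first by taking the direct sum of all images of the
arrangement under the group. For the first, we take $t-1$ copies and assume that
$d:=(u-a)/(t-1)$ is an integer. Put $D:=a+td=u+d$, and let $u_j:=\dim U_J$ for $|J|=j$.
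Since $\dim U_I+\dim U_J\leq\dim U_{I\cup J}+\dim U_{I\cap J}$, the sequence
$u_1,\ldots,u_t$ is convex. Its end terms are $D-d$ and $D-td$, so
\begin{equation}\label{eq:convex}
u_j\leq D-jd\qquad(1\leq j\leq t).
\end{equation}
A $(t-1)$-set lies in two distinct blocks $B,B'$, and $U_B\cap U_{B'}=0$. Hence
$2a\leq u_{t-1}\leq a+d$, and so $a\leq d$.

Enlarge $V$ if necessary so that $\dim V\geq D$, and form $\bar V$ as above. The quotient
map is injective on each $U_B\oplus U_j$ with $j\notin B$, as this space has dimension
$a+u\leq D$. For a $t$-set $T$, \eqref{eq:dilworth} and \eqref{eq:convex} give
$\dim\bigcap_{i\in T}\bar U_i\leq D-td=a$. This intersection is therefore the image of
$U_{B(T)}$. So $(\bar U_i)$ satisfies \eqref{eq:arr}, and each $\bar U_i$ has codimension
$d$ in $\bar V\cong\F^D$.

These subspaces are defined over some finite field $\F_q$. For $l\geq1$ and
$x\in\F_{q^l}^D$, consider the $k$-set $\{(i,x+\bar U_i):i\in\Omega\}$. The sets belonging
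to $x\neq x'$ share $|\zeta(x-x')|\in L(S)$ elements. This gives an $L(S)$-system with
$q^{lD}$ members on $kq^{ld}$ points. Choosing the largest $l$ with $kq^{ld}\leq n$, we get
$m(n,k,L(S))\geq(n/(kq^d))^{D/d}$, and $D/d=t+(t-1)a/(u-a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix a $(t-1)$-set $J$. Choose distinct lines $\ell_B\subset\F^2$ for the blocks
$B\supset J$. Let $U_i:=\F^2$ for $i\in J$, and $U_i:=\ell_B$ for $i\in B\setminus J$. The
zero set of a nonzero vector is $J$ or a block, so this is a $\BB$-arrangement. Take the
direct sum over all $J$.

For $1\leq|I|\leq t$, the summand of $J$ contributes $2$ to $\dim U_I$ if $I\subset J$. If
$I\not\subset J$, it contributes the number of blocks containing $I\cup J$, which is $0$ or
$1$. The number of blocks containing $I$ depends only on $|I|$, so the sum is regular.
Moreover,
\[
u=2\binom{k-1}{t-2}+\binom{k-1}{t-1}=\frac{k+t-1}{k-t+1}\binom{k-1}{t-1},\qquad
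a=\binom b{t-1}.
\]
Thus $u/a=\sigma$, and Proposition~\ref{prop:project} gives the bound.

The inequality $\sigma<\lambda_1$ is equivalent to $k>2b-t+1$. Take a block $B$, a
$(t-2)$-set $I\subset B$, and $j\notin B$. The blocks $B(I\cup\{j,i\})$, $i\in B\setminus I$,
are distinct, and there are $b-t+2\geq3$ of them. So $k\geq t-1+3(b-t+1)>2b-t+1$.
\end{proof}

\subsection{Sextets and the hexacode}
In this subsection and the next, $\BB$ is the large Witt design. We again refer to
\cite[Chapters 10 and 11]{CS} for the following facts. A point misses $506$ octads, and a
pair of points misses $330$. A sextet is a partition of $\Omega$ into six $4$-sets, called
columns, such that any two columns form an octad. Each $4$-set is a column of a unique
sextet, and there are $1771$ sextets. We write $O\in\Sigma$ if the octad $O$ is a union of
two columns of the sextet $\Sigma$. Each octad belongs to $35$ sextets. An octad meets the
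columns of a sextet in one of the patterns
\begin{equation}\label{eq:patterns}
(4,4,0,0,0,0),\qquad(2,2,2,2,0,0),\qquad(3,1,1,1,1,1).
\end{equation}

For $x\in\F_4$, write $\bar x:=x^2$ and $\Tr x:=x+\bar x$. The hexacode $\HH\subset\F_4^6$
is a Hermitian self-dual code of dimension $3$ with nonzero weights $4$ and $6$. For each
sextet $\Sigma$, we fix a labeling of $\Omega$ by $[6]\times\F_4$, with columns
$\{c\}\times\F_4$, in which the Golay code has the usual description: a set $N$ is a
codeword if and only if
\begin{itemize}
\item its intersections with the six columns and with $[6]\times\{0\}$ all have the same
parity, and
\item the vector $\bigl(\sum_{(c,x)\in N}x\bigr)_{c\in[6]}$ lies in $\HH$.
\end{itemize}
Let $\HH_\F$ be the $\F$-span of $\HH$. Any three of its coordinates are independent.
Define a $4$-dimensional space of functions $\Omega\to\F$ by
\[
Z_\Sigma:=\{(c,x)\mapsto y_c+\beta x:\ y\in\HH_\F,\ \beta\in\F\}.
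\]
For $O\in\Sigma$, choose a nonzero $h\in\HH$ that vanishes on the two columns of $O$, and put
\[
\phi_{\Sigma,O}(c,x):=\bar h_c\,\bar x.
\]
The construction rests on the following fact. Off any of the $15$ octads $O\in\Sigma$, the
space $Z_\Sigma$ and the function $\phi_{\Sigma,O}$ span a rescaled first-order Reed--Muller
code.

\begin{lemma}\label{lem:RM}
Let $O\in\Sigma$, and write $\phi=\phi_{\Sigma,O}$.
\begin{itemize}
\item[(i)] If $B\notin\Sigma$ is an octad disjoint from $O$, then $\phi|_B\in Z_\Sigma|_B$.
\item[(ii)] If $T$ is a $5$-set disjoint from $O$ and $B(T)$ meets $O$, then $Z_\Sigma|_T$
is a hyperplane of $\F^T$ that does not contain $\phi|_T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ range over the four columns outside $O$, where $h_c\neq0$. The affine functions on
$\Omega\setminus O$ are the $32$ codewords supported there. By the description above, they
are
\begin{equation}\label{eq:affine}
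(c,x)\mapsto\epsilon_c+\Tr(\beta x/h_c),\qquad
\epsilon_c\in\F_2,\quad\textstyle\sum_c\epsilon_c=0,\quad\beta\in\F_4.
\end{equation}
Multiply their $\F$-span pointwise by $h_c$. Since $1/h_c=h_c/\bar h_c=\bar h_c$, the result
is the space of functions
\[
(c,x)\mapsto y_c+\beta x+\beta'\phi(c,x),\qquad
y_c,\beta,\beta'\in\F,\quad\textstyle\sum_cy_c\bar h_c=0.
\]
By self-duality, the condition on $y$ describes the restriction of $\HH_\F$ to the four
columns. So this space is $Z_\Sigma|_{\Omega\setminus O}\oplus\F\phi$.

In (i), the nonzero affine function vanishing on $B$ is not constant on all columns. It
therefore has $\beta\neq0$ in \eqref{eq:affine}, and its rescaling has
$\beta'=\bar\beta\neq0$. In (ii), $T$ lies in no hyperplane of $\Omega\setminus O$, so it is
an affine basis. Hence the $5$-dimensional space above restricts isomorphically to $\F^T$.
\end{proof}

\begin{lemma}\label{lem:local}
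Let $T$ be a $5$-set and $B=B(T)$. For a sextet $\Sigma$, let $Y_\Sigma\subset\F^B$ be
spanned by $Z_\Sigma|_B$ and the functions $\phi_{\Sigma,O}|_B$ with $O\in\Sigma$ and
$O\cap B=\emptyset$.
\begin{itemize}
\item[(i)] $\dim Y_\Sigma\leq4$ if $B\notin\Sigma$, and $\dim Y_\Sigma\leq5$ if $B\in\Sigma$.
\item[(ii)] For at most $21$ sextets, $Y_\Sigma$ contains a nonzero function vanishing on
$T$. Such a function is unique up to a scalar, and has no zero in $B\setminus T$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $B\in\Sigma$, with columns $1$ and $2$, say. Every function in $Y_\Sigma$ has the
form $y_c+\beta x+\eta_c\bar x$ for $c=1,2$, so $\dim Y_\Sigma\leq5$. Suppose that it
vanishes on $T$. We may assume that $T$ has at least three points in column $1$. Then
$y_1=\beta=\eta_1=0$, and on column $2$ the function is $y_2+\eta_2\bar x$. If it is nonzero,
it has at most one zero there. In that case $T$ contains column $1$, which happens for $5$
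sextets, and the function is as claimed.

Now let $B\notin\Sigma$. Then $Y_\Sigma=Z_\Sigma|_B$ by Lemma~\ref{lem:RM}(i). Suppose that
a nonzero function $z=y_c+\beta x$ in $Z_\Sigma$ vanishes on $T$. If $\beta=0$, then $T$
lies in two columns and $B\in\Sigma$, a contradiction. So we may scale to $\beta=1$. Then
$T$ consists of five of the points $(c,y_c)$, which determine $y$ and force $y\in\HH$. Let
$c_0$ be the remaining column. Adding to $T$ the three points of column $c_0$ other than
$(c_0,y_{c_0})$ gives a codeword, because $y$ has an even number of zero coordinates. These
three points therefore form $B\setminus T$, and $z$ vanishes at none of them. Finally,
$\Sigma$ is determined by the point $(c_0,y_{c_0})\notin B$, so there are at most $16$ such
sextets.
\end{proof}

\subsection{An arrangement for the large Witt design}
Let
\[
V:=\bigoplus_\Sigma Z_\Sigma^{\,6}\ \oplus\ \bigoplus_{O\in\BB}\F^{125},
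\]
and write its elements as $v=((z_\Sigma),(w_O))$, with $z_\Sigma:\Omega\to\F^6$. For each
pair $O\in\Sigma$, choose a $6\times125$ matrix $M_{\Sigma,O}$. Define
\begin{gather*}
F_\Sigma^v:=z_\Sigma+\sum_{O\in\Sigma}\phi_{\Sigma,O}\cdot M_{\Sigma,O}w_O\ :\ \Omega\to\F^6,\\
U_i:=\{v\in V:\ F_\Sigma^v(i)=0\text{ for all }\Sigma,\ \ w_O=0\text{ for all }O\ni i\}.
\end{gather*}
Clearly $U_\Omega=0$. Evaluations at two distinct points are independent on $Z_\Sigma$. So,
for $|I|\in\{1,2\}$, the space $U_I$ projects onto $\bigoplus_{O\cap I=\emptyset}\F^{125}$,
and
\begin{equation}\label{eq:dims}
\dim U_I=
\begin{cases}
1771\cdot18+506\cdot125=95128&\text{if }|I|=1,\\
1771\cdot12+330\cdot125=62502&\text{if }|I|=2.
\end{cases}
\end{equation}

The sizes $6$ and $125$ are chosen for the next lemma.

\begin{lemma}\label{lem:generic}
For generic matrices $M_{\Sigma,O}$, the following holds for every $5$-set $T$. If
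$v\in U_T$ and the octad $O$ meets $B(T)$, then $w_O=0$.
\end{lemma}

\begin{proof}
It suffices to treat one $T$. Put $B:=B(T)$, and call an octad \emph{bad} if it meets $B$
but not $T$. We must show that $w_O=0$ for all bad $O$.

Suppose that $\Sigma$ contains a bad octad. Then $B\notin\Sigma$, since otherwise $T$ would
meet both columns of $B$. By Lemma~\ref{lem:RM}(ii), $Z_\Sigma|_T$ is the kernel of a linear
form $\theta_\Sigma$ on $\F^T$. Apply $\theta_\Sigma$ to $F_\Sigma^v|_T=0$. The octads
meeting $T$ contribute nothing, as $w_O=0$ for them. Those disjoint from $B$ contribute
nothing by Lemma~\ref{lem:RM}(i). We are left with six scalar equations
\begin{equation}\label{eq:system}
\sum_{O\in\Sigma,\ O\text{ bad}}\theta_\Sigma(\phi_{\Sigma,O}|_T)\,M_{\Sigma,O}w_O=0,
\end{equation}
in which every factor $\theta_\Sigma(\phi_{\Sigma,O}|_T)$ is nonzero. Having only the
trivial solution is an open condition on the matrices. So it is enough to find one choice
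for which the whole system \eqref{eq:system} has this property.

We distribute the six equations of $\Sigma$ among its bad octads, according to how the
columns split $T$.
\begin{itemize}
\item Type $(2,1,1,1)$. Only one octad of $\Sigma$ misses $T$. If it is bad, it gets all
six equations.
\item Type $(2,2,1)$. Three octads of $\Sigma$ miss $T$. By \eqref{eq:patterns}, $B$ has
pattern $(2,2,2,2,0,0)$, so one of the three misses $B$. Each bad octad gets three
equations.
\item Type $(3,1,1)$. Three octads of $\Sigma$ miss $T$. Each bad octad gets two equations.
\end{itemize}

Let $O$ be bad, so that $T$ is an affine basis of $\Omega\setminus O$. Given a partition of
$T$ into three or four parts, map the parts to distinct points of $\F_2^2$, and extend to an
affine surjection $\Omega\setminus O\to\F_2^2$. Any two of the four fibers form a
hyperplane, hence an octad. So the fibers are columns of a sextet, which contains $O$ and
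splits $T$ into the given parts. There are $10$, $15$, and $10$ partitions of the three
types. Thus $O$ receives
\[
10\cdot6+15\cdot3+10\cdot2=125
\]
equations. Take the corresponding $125$ rows of the matrices $M_{\Sigma,O}$ to be the unit
vectors, and all other rows to be zero. Then \eqref{eq:system} says that $w_O=0$ for every
bad $O$.
\end{proof}

Fix matrices as in Lemma~\ref{lem:generic}. The subspaces $U_i$ need not satisfy
\eqref{eq:arr}, but the failure is small compared with $\dim U_B$.

\begin{lemma}\label{lem:defect}
Let $T$ be a $5$-set and $B=B(T)$. Then $\dim U_B\geq3540$, $\dim(U_T/U_B)\leq126$, and
$U_T\cap U_j=U_B$ for each $j\in B\setminus T$.
\end{lemma}

\begin{proof}
Let $V_B$ be the set of $v\in V$ with $w_O=0$ for all $O$ meeting $B$. Then
$\dim V_B=1771\cdot24+30\cdot125$, and $U_B$ is the kernel of
\[
V_B\to\bigoplus_\Sigma Y_\Sigma^{\,6},\qquad v\mapsto(F_\Sigma^v|_B)_\Sigma.
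\]
By Lemma~\ref{lem:local}(i), the target has dimension at most $1771\cdot24+35\cdot6$. Hence
$\dim U_B\geq3750-210=3540$.

By Lemma~\ref{lem:generic}, $U_T\subset V_B$. By Lemma~\ref{lem:local}(ii), the image of
$U_T$ has dimension at most $21\cdot6=126$. The same lemma shows that, for $v\in U_T$ and
$j\in B\setminus T$, the condition $F_\Sigma^v(j)=0$ implies $F_\Sigma^v|_B=0$.
\end{proof}

We remove the failure by fixing a few generic linear functions of each coordinate. This is
a linear form of the random binning familiar from information theory.

\begin{proposition}\label{prop:witt}
There is a $\BB$-arrangement $(U_i')$ such that $\dim U'_B\geq2868$ for every octad $B$,
$\dim U'_i=94162$ for every point $i$, and $\dim U'_I=61578$ for every pair $I$.
\end{proposition}

\begin{proof}
For each $j\in\Omega$, let $\psi_j:V\to\F^{42}$ be a generic linear map vanishing on $U_j$.
Put $V':=\bigcap_j\ker\psi_j$ and $U_i':=U_i\cap V'$.

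Let $T$ be a $5$-set and $B=B(T)$. By Lemma~\ref{lem:defect}, $U_T/U_B$ embeds in $V/U_j$
for each of the three points $j\in B\setminus T$. The three maps $\psi_j$ therefore induce
a generic linear map $U_T/U_B\to\F^{126}$, which is injective. Hence $U'_T=U'_B$.

Suppose that $v\in U'_B\cap U'_j$ with $j\notin B$, and take a triple $J\subset B$. By what
we just proved, $\zeta(v)$ contains $B(J\cup\{j,i\})$ for each $i\in B\setminus J$. These
are all five octads through $J\cup\{j\}$, so they cover $\Omega$, and $v=0$. This verifies
\eqref{eq:arr}.

Only the $16$ maps $\psi_j$ with $j\notin B$ can be nonzero on $U_B$. So
$\dim U'_B\geq3540-16\cdot42=2868$.

Finally, let $|I|\in\{1,2\}$. Each $j\notin I$ lies in at least $120$ octads that miss $I$.
So we can pick distinct octads $O_j\ni j$ missing $I$, one for each $j\notin I$. If $\psi_j$
consists of $42$ coordinates of $w_{O_j}$, then $(\psi_j)_{j\notin I}$ is surjective on
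$U_I$. The same is then true generically. Thus $\dim U'_I=\dim U_I-42(24-|I|)$, and
\eqref{eq:dims} gives the stated values.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
The three Witt designs have $t$-transitive automorphism groups, so the second part of
Proposition~\ref{prop:project} applies to them.

For $k=24$, Proposition~\ref{prop:witt} gives $u=94162$ and $a\geq2868$. The exponent is at
least
\[
5+\frac{4\cdot2868}{94162-2868}=5+\frac{5736}{45647}>5+\frac18.
\]

For $k=23$, the subspaces $U'_i\cap U'_\infty$ of $U'_\infty$ form an arrangement for the
derived design, with $u=61578$ and $a\geq2868$. The exponent is at least
\[
4+\frac{3\cdot2868}{61578-2868}=4+\frac{1434}{9785}.
\]

For $k=22$, the design derived at a point $z$ is the projective plane over $\F_4$. Let $V$
be the space of linear forms on $\F^3$. Put $U_z:=V$, and for each of the $21$ points $i$ of
the plane, let $U_i$ consist of the forms vanishing at $i$. The zero set of a nonzero form
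consists of $z$ together with a line of the plane or at most one of its points. So this is
an arrangement. Among the $77$ blocks, the $21$ through $z$ have $\dim U_B=1$, and the
others have $U_B=0$. Thus $u=45/22$ and $a=21/77$, and the exponent is $3+4/13$.

For $k=14$, Theorem~\ref{thm3} applies with $\lambda_1=26$ and $\sigma=52/3$, and gives the
exponent $3+6/49$.\qed

\end{document}
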